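\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Persistent currents in a lattice Bose gas]{Persistent currents in the hard-core lattice Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study hard-core bosons, or equivalently the spin-$\frac12$ quantum XY model, on a torus of side $L$ in dimension $d\ge3$, at zero or fixed low temperature. For each winding number $q\in\Z^d$ we construct a state close to equilibrium that the Schr\"odinger evolution leaves essentially unchanged for a time $\exp(cL^{d-2}\log L)$. These states attain any prescribed value of the rescaled particle current up to a bounded error, and they exist also in the presence of impurities. This establishes superfluidity, in the sense of persistent flow, for a quantum many-body system whose density and interaction stay fixed as the volume diverges. The states are obtained by minimizing the free energy in a topological sector and showing that the minimizer avoids its boundary. The main tool is an infrared bound that is valid out of equilibrium.
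\end{abstract}

\maketitle

\section{Introduction}

A superfluid that is set in motion around a ring keeps flowing. This metastability is a different phenomenon from Bose--Einstein condensation and from the equilibrium response to a rotation \cite{Leg}. Its accepted explanation is topological: the phase of the condensate winds around the ring, and unwinding it requires a large vortex with a high free energy \cite{LF}. The mathematical problem is to derive such a persistent flow from the Schr\"odinger equation of an interacting many-body system. We solve it here for the standard lattice model of a Bose liquid \cite{MM}.

Let $d\ge3$, let $L$ be even and let $\Lambda=(\Z/L\Z)^d$. Each site carries a copy of $\C^2$ with Pauli matrices $X_x,Y_x,Z_x$. The operator $a_x=\frac12(X_x+iY_x)$ annihilates a hard-core boson and $n_x=a_x^*a_x$ counts it. The Hamiltonian is
\begin{equation}\label{eq:H}
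H=-2\sum_{x\sim y}(a_x^*a_y+a_y^*a_x)=-\sum_{x\sim y}(X_xX_y+Y_xY_y),
\end{equation}
where each edge is counted once. Its Gibbs states have density $1/2$. The total particle current in direction $j$, and its rescaled version, are
\[
J_j=\sum_x(X_xY_{x+e_j}-Y_xX_{x+e_j}),\qquad \cJ_j=L^{1-d}J_j .
\]
The current does not commute with $H$.

We also allow impurities. A perturbation $V=\sum_eV_e$ is \emph{admissible} if each $V_e$ is Hermitian and acts on the two ends of the edge $e$, and $\sum_e\|V_e\|\le L^{d-2}$. In dimension three this includes a line of defects that crosses the whole sample. We write $H_V=H+V$. A \emph{state} is a density matrix $\rho$. We write $\rho(A)=\Tr\rho A$, and $\rho^t=e^{-itH_V}\rho e^{itH_V}$ for its evolution.

At temperature $T=1/\beta$, the free energy of a Hermitian operator $G$ is
\begin{equation}\label{eq:var}
F(G)=-T\log\Tr e^{-\beta G}=\min_\rho\{\rho(G)-TS(\rho)\},
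\end{equation}
where $S$ is the von Neumann entropy. The minimizer is the Gibbs state of $G$. We measure the distance to equilibrium by
\[
\cD(\rho)=\rho(H)-TS(\rho)-F(H)\ge0 .
\]
At $T=0$ all these objects are defined as limits when $T\downarrow0$.

Much is known about equilibrium. Dyson, Lieb and Simon \cite{DLS} proved condensation for \eqref{eq:H} at low temperature. Kennedy, Lieb and Shastry \cite{KLS} proved it in the ground state for $d\ge2$, and a periodic potential was added in \cite{ALSSY}. For the continuum gas, the response to twisted boundary conditions was computed in the Gross--Pitaevskii limit \cite{LSY}, and the excitation spectrum is known in that limit and in the mean-field one \cite{BBCS,Sei}. These results do not bound the lifetime of a flow. Bloch's theorem \cite{Bohm,Wat} shows that equilibrium states have $\cJ_j=O(1)$, so a larger current can only be metastable. The Hamiltonian \eqref{eq:H} does have exact helical eigenstates that carry a current \cite{Jep}, but they lie in the middle of the spectrum.

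Metastability caused by winding numbers has been proved for classical chains of rotors with vanishing noise \cite{CS,COS,BMS} and for Ginzburg--Landau functionals \cite{RS,Alm}. For quantum systems there are general theorems that deduce slow dynamics from a bottleneck \cite{GKZ,RPBK} or from a local energy barrier \cite{YSL}. The difficulty in \eqref{eq:H} is to find the barrier. The model is gapless, it has no small parameter, and its quantum fluctuations are of order one at every site.

Our starting point is an argument of De Vita, Fern\'andez Bonder and Groisman \cite{DFG} for the Kuramoto model on random geometric graphs in a circle. They split the configuration space according to the winding number and minimize the energy in one piece. An explicit twisted configuration has bounded energy, while the energy on the boundary of the piece diverges. The minimizer is therefore an interior point, although no formula for it is available. We carry out this argument for density matrices, with $\cD/L^{d-2}$ in place of the energy.

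The twists are implemented by the unitary operators
\[
U_q=\exp\Big(i\sum_xu_q(x)n_x\Big),\qquad u_q(x)=\frac{2\pi\,q\cdot x}{L},\qquad q\in\Z^d,
\]
which satisfy $U_q^*a_xU_q=e^{iu_q(x)}a_x$. In Section \ref{sec:geom} we define an orthogonal projection $P_0$, independent of $T$ and $V$. It expresses that the block averages of $a_x$ have moderate energy and do not wind. The \emph{sector of winding number $q$} is the range of $P_q=U_qP_0U_q^*$. We denote by $\rho_q$ the Gibbs state of $P_qH_VP_q$ on this range. For $T>0$ it minimizes $\rho(H_V)-TS(\rho)$ among the states with $\rho(P_q)=1$.

The following is our main result.

\begin{theorem}\label{thm:main}
Let $d\ge3$. There are $c,C>0$, depending only on $d$, such that the following holds for all $T\in[0,1]$ and all admissible $V$. Put $\tau=\min\{\beta,\sqrt L\}$.
\begin{enumerate}
\item[(a)] For each $q\in\Z^d$ and all even $L\ge L_0(d,q)$ we have $\cD(\rho_q)\le C(1+|q|^2)L^{d-2}$ and
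\[
\|\rho_q^t-\rho_q\|_1\le|t|\exp\big(-c\,\tau L^{d-2}\log L\big)\qquad\text{for all }t\in\R .
\]
\item[(b)] For each $\lambda\in\R^d$ and all even $L\ge L_0(d,\lambda)$ there is $q\in\Z^d$ with $|q|\le C(1+|\lambda|)$ such that
\[
|\rho_q(\cJ_j)-\lambda_j|\le7,\qquad j=1,\dots,d .
\]
\end{enumerate}
\end{theorem}

Since $\|\cJ_j\|\le2L$, the current in (b) changes by $o(1)$ up to times $\exp(\frac c2\tau L^{d-2}\log L)$. The next theorem shows that the initial state does not have to be finely tuned.

\begin{theorem}\label{thm:stab}
Fix $d\ge3$, $T\in(0,1]$ and $q\in\Z^d$, and let $L\to\infty$ through even values. There is $c=c(d)>0$ such that, for any admissible perturbations and any states $\rho$ with $\cD(\rho)=o(L^{d-2}\log L)$,
\[
\sup\big\{|\rho^t(P_q)-\rho(P_q)|:\ |t|\le\exp(cL^{d-2}\log L)\big\}\to0 .
\]
If $\rho_{\rm eq}$ is the Gibbs state of $H$, this applies to $\rho=U_q\rho_{\rm eq}U_q^*$. For this state $\rho(P_q)\to1$, whereas $\rho_{\rm eq}(P_q)\to0$ if $q\neq0$.
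\end{theorem}

To our knowledge this is the first proof of persistent flow for an interacting Bose gas at fixed density and interaction strength. In Section \ref{sec:geom} we construct the sectors. In Section \ref{sec:proof} we prove Proposition \ref{prop:free}, which provides the barrier, and then the two theorems. Section \ref{sec:disc} discusses the hypotheses and what remains open.

Throughout, $L$ is large and $c,C$ are positive constants that depend only on $d$. How large $L$ has to be, and the terms $o(\cdot)$, may depend on $q$ and $\lambda$. Except in Theorem \ref{thm:stab}, they do not depend on $T$, $V$ or the states involved.

\section{Geometry of the configuration space}\label{sec:geom}

We first pass to a coarser lattice. Put
\[
M=\lfloor L^{1/(d+3)}\rfloor,\qquad \ell=2\lfloor L/2M\rfloor,\qquad \Gamma=(\Z/M\Z)^d .
\]
Then $\ell/M^{d+2}\to1$ and $\ell M/L\to1$. In particular,
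\begin{equation}\label{eq:scales}
M^d\log L=o(L^{d-2}),\qquad \ell^{-1}M^d\log L=o(1/M).
\end{equation}
For $z\in\Gamma$, let $x_z\in\Lambda$ have coordinates $2\lfloor z_jL/2M\rfloor$, and let $B_z=x_z+\{0,\dots,\ell-1\}^d$. These blocks are disjoint, and neighboring blocks differ by a translation of length $\ell$ or $\ell+2$.

For $\phi:\Lambda\to\C$ we write $\|\nabla\phi\|^2=\sum_{x\sim y}|\phi(x)-\phi(y)|^2$, and $\|\nabla\phi\|_B^2$ for the sum over the edges inside a block $B$. Let $\phi_z$ be the average of $\phi$ over $B_z$, over its even sites, or over its odd sites, with the same choice for all $z$. Then
\begin{equation}\label{eq:avg}
\sum_{z\sim z'}|\phi_z-\phi_{z'}|^2\le8\ell^{2-d}\|\nabla\phi\|^2 .
\end{equation}
Indeed, $\phi_z-\phi_{z'}$ is an average over at least $\ell^d/2$ straight paths of length at most $2\ell$. We apply Cauchy--Schwarz and note that each edge lies on at most $2\ell$ of all these paths. By tiling $B_z$ with dominoes we also get
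\begin{equation}\label{eq:stag}
\Big|\sum_{x\in B_z}(-1)^{x_1+\dots+x_d}\phi(x)\Big|\le\ell^{d/2}\|\nabla\phi\|_{B_z}.
\end{equation}

The operators $X_x$ for even $x$ and $Y_x$ for odd $x$ all commute. Let $|\omega\rangle$, $\omega\in\{\pm1\}^\Lambda$, be their joint product eigenbasis. We call $\omega$ a \emph{configuration} and identify functions of $\omega$ with diagonal operators. The \emph{support} of a state $\sigma$ is the set of $\omega$ with $\langle\omega|\sigma|\omega\rangle>0$. Two configurations are \emph{adjacent} if they differ in at most two sites. The coarse field and its energy are the diagonal operators
\begin{gather*}
v_z=\frac2{\ell^d}\Big(\sum_{x\in B_z\ \rm even}X_x+i\sum_{x\in B_z\ \rm odd}Y_x\Big),\\
\cE=\sum_{z\sim z'}|v_z-v_{z'}|^2+\sum_z\Big(\frac1{100}-|v_z|^2\Big)_+ .
\end{gather*}
Since $|v_z|\le\sqrt2$,
\begin{equation}\label{eq:lip}
|\cE(\omega)-\cE(\omega')|\le C\ell^{-d}\qquad\text{if $\omega$ and $\omega'$ are adjacent}.
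\end{equation}

Fix a configuration. For an edge $(z,z+e_j)$ of $\Gamma$, let $\eta\in(-\pi,\pi]$ be the increment of $\arg v$ modulo $2\pi$, with $\arg0=0$. The reversed edge gets $-\eta$. A \emph{line} in direction $j$ is a cycle $z+\Z e_j$, and its \emph{index} is the integer $\frac1{2\pi}\sum\eta$, summed along the line. At most $C\cE$ sites have $|v_z|<1/20$. On the edges that avoid them, $|\eta|\le C|v_z-v_{z'}|$. Hence
\begin{equation}\label{eq:eta}
\sum_{\rm edges}\eta^2\le C_0\,\cE,\qquad C_0=C_0(d).
\end{equation}
Define the threshold
\[
\cE_*=\frac{M^{d-2}\log M}{400\,d\,C_0}.
\]
The next lemma is a discrete form of the logarithmic cost of a vortex. Its proof is a variant of the ball construction of Jerrard and Sandier \cite{Jer,San}.

\begin{lemma}\label{lem:index}
If $\cE\le\cE_*$, then in each direction at least $9/10$ of the lines have the same index.
\end{lemma}

\begin{proof}
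Consider first a two-dimensional coordinate plane of $\Gamma$ whose edges satisfy $Q:=\sum\eta^2\le\frac1{20}\log M$. We claim that all but $\sqrt M\log M$ of its horizontal lines have the same index.

The charge of a plaquette is the integer $\frac1{2\pi}\sum\eta$, summed around it. Let $\cV$ be the set of centers of the plaquettes with nonzero charge. Each of them has $\sum\eta^2\ge\pi^2$, so $|\cV|\le Q$. The indices of two horizontal lines differ by the total charge between them, so we may assume $\cV\ne\emptyset$. Distances below are in the sup norm.

Let $N(s)$ be the largest size of a subset of $\cV$ with mutual distances greater than $s$. Put $s_k=10^k$ and $k_0=\lfloor\frac12\log_{10}M\rfloor$. Call $k\in\{0,\dots,k_0-1\}$ \emph{clean} if $N(s_k)=N(s_{k+1})$. Since $N$ is nonincreasing, at most $|\cV|$ values of $k$ are not clean. For a clean $k$, choose $N(s_k)$ points of $\cV$ with mutual distances greater than $10s_k$. By maximality, every point of $\cV$ is within distance $s_k$ of one of them. This splits $\cV$ into clusters.

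Suppose that the cluster around $y$ has nonzero total charge. For each integer $i$ with $2s_k\le i<4s_k$, consider the boundary of the square with center $y$ and side $2i+1$. It has at most $32s_k$ edges, and it encloses this cluster and no other point of $\cV$. So it contributes at least $4\pi^2/(32s_k)$ to $Q$, and these $2s_k$ disjoint cycles together contribute more than $2$. The midpoints of their edges are at a distance from $\cV$ that lies in $(s_k,4s_k)$. Thus different values of $k$ use different edges, and at most $Q/2$ clean values have a charged cluster.

Since $k_0>3Q/2$, there is a clean $k$ at which all clusters are neutral. Discard the horizontal lines that pass within distance $s_k$ of the center of a cluster. There are at most $2s_k|\cV|\le\sqrt M\log M$ of them. A strip between two of the remaining lines contains only whole clusters, so these lines have the same index. This proves the claim.

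Now fix a direction $j$. By \eqref{eq:eta}, for each $i\ne j$ at most a fraction $1/(20d)$ of the $M^{d-2}$ planes parallel to $e_i$ and $e_j$ have $Q>\frac1{20}\log M$. Choose two lines in direction $j$ independently and uniformly, and pass from one to the other by changing one transverse coordinate at a time. Each step compares two independent uniform lines in a uniform plane. Hence the two indices differ with probability at most
\[
(d-1)\Big(\frac1{20d}+\frac{2\log M}{\sqrt M}\Big)\le\frac1{10}.
\]
So some line has the same index as $9/10$ of all lines.
\end{proof}

Let $K_0$ be the set of configurations with $\cE\le\cE_*$ for which, in each direction, more than half of the lines have index zero. By Lemma \ref{lem:index}, at least $9/10$ of them then have index zero. We define
\[
P_0=\mathbf 1_{K_0},\qquad P_q=U_qP_0U_q^*,\qquad \Pi=\mathbf 1\{\cE\ge\cE_*/2\},\qquad \Pi_q=U_q\Pi U_q^* .
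\]
A line with nonzero index has $\sum\eta^2\ge4\pi^2/M$. So by \eqref{eq:eta},
\begin{equation}\label{eq:small}
\cE(\omega)<1/(C_0M)\quad\Longrightarrow\quad\omega\in K_0 .
\end{equation}

Finally we locate the boundary of a sector. Suppose that $\omega\in K_0$ is adjacent to $\omega'\notin K_0$. At most two lines in each direction have different indices in $\omega$ and $\omega'$, so necessarily $\cE(\omega')>\cE_*$. By \eqref{eq:lip}, $\cE(\omega)\ge\cE_*/2$. The operator $U_q^*H_VU_q$ is a sum of two-site terms, so it only connects adjacent configurations. Therefore
\begin{equation}\label{eq:bdry}
(1-P_q)H_VP_q=(1-P_q)H_VP_q\Pi_q .
\end{equation}

\section{Proof of the main theorems}\label{sec:proof}

We assume $T\in(0,1]$ until we treat $T=0$ at the end of the proof of Theorem \ref{thm:main}.

We use the Gaussian domination theorem of Dyson, Lieb and Simon \cite[Section 4]{DLS}. For even $L$ and all real functions $h,h'$ on the edges, each edge being given one orientation, it states that
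\[
F\Big(H-\sum_{x\sim y}\big[h_{xy}(X_x-X_y)+h'_{xy}(Y_x-Y_y)\big]\Big)\ge F(H)-\frac12\sum_{x\sim y}(h_{xy}^2+h_{xy}'^2).
\]
Given a state $\sigma$, take $h_{xy}=\sigma(X_x-X_y)$ and $h'_{xy}=\sigma(Y_x-Y_y)$, and use $\sigma$ as a competitor in \eqref{eq:var}. This gives
\begin{equation}\label{eq:GD}
\cD(\sigma)\ge\tfrac12\|\nabla\psi\|^2,\qquad \psi(x)=\sigma(X_x+iY_x).
\end{equation}

We also need the cost of a twist. Let $H_j$ be the part of $H$ in direction $j$ and let $\alpha_j=2\pi q_j/L$. Since $-H_j+iJ_j=4\sum_xa_x^*a_{x+e_j}$,
\begin{equation}\label{eq:twist}
U_q^*HU_q=H+\sum_j\sin(\alpha_j)J_j-\sum_j(1-\cos\alpha_j)H_j .
\end{equation}
The last sum has norm at most $4\pi^2|q|^2L^{d-2}$. Add the identities for $q$ and $-q$, and use that $\cD\ge0$ and that unitaries preserve entropy. For every state $\sigma$ we obtain
\begin{equation}\label{eq:twist2}
\cD(U_q\sigma U_q^*)\le2\cD(\sigma)+8\pi^2|q|^2L^{d-2}.
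\end{equation}

The following proposition is the main ingredient. It holds for arbitrary states.

\begin{proposition}\label{prop:free}
\
\begin{enumerate}
\item[(i)] Every state satisfies $\rho(\cE)\le C\ell^{2-d}\cD(\rho)+o(1/M)$.
\item[(ii)] There is a state $\sigma_0$ with $\sigma_0(P_0)=1$ and $\cD(\sigma_0)\le CM^d\log L$.
\item[(iii)] For fixed $q$, every state satisfies $\cD(\rho)\ge c|q|^2L^{d-2}\rho(P_q)-CM^d\log L$.
\end{enumerate}
\end{proposition}

We deduce it from two lemmas, which are proved afterwards. Call a state \emph{sharp} if $|v_z(\omega)-v_z(\omega')|\le3/\ell$ for all $z$ and all $\omega,\omega'$ in its support.

\begin{lemma}\label{lem:loc}
For every state $\rho$ and every $q$ there is a random sharp state $\sigma_\xi$ such that $\E\,\sigma_\xi(f)=\rho(f)$ for all diagonal $f$, and
\[
\E\,\cD(U_q\sigma_\xi U_q^*)\le\cD(U_q\rho U_q^*)+CM^d\log L .
\]
\end{lemma}

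\begin{lemma}\label{lem:order}
Every state satisfies $\cD(\sigma)\ge c\,\ell^{d-2}\,\#\{z:\sigma(|v_z|^2)\le1/50\}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:free}]
Let $\sigma$ be sharp, let $\omega$ be in its support, and let $\psi$ be as in \eqref{eq:GD}. Then $|v_z(\omega)-\sigma(v_z)|\le3/\ell$. The real part of $\sigma(v_z)$ is the average of $\operatorname{Re}\psi$ over the even sites of $B_z$, and its imaginary part is the average of $\operatorname{Im}\psi$ over the odd sites. So \eqref{eq:avg} and \eqref{eq:GD} bound the first sum in $\cE(\omega)$. If $z$ contributes to the second sum, then $\sigma(|v_z|^2)\le(1/10+3/\ell)^2\le1/50$, and Lemma \ref{lem:order} bounds the number of such $z$. Altogether,
\begin{equation}\label{eq:sharp}
\cE(\omega)\le C\ell^{2-d}\cD(\sigma)+CM^d/\ell .
\end{equation}
Averaging \eqref{eq:sharp} over the states of Lemma \ref{lem:loc} with $q=0$, and using \eqref{eq:scales}, we get (i).

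For (ii), apply Lemma \ref{lem:loc} with $q=0$ to $\rho_{\rm eq}$. Some outcome gives a sharp state $\sigma_0$ with $\cD(\sigma_0)\le CM^d\log L$. By \eqref{eq:sharp} and \eqref{eq:scales} we have $\cE=o(1/M)$ on its support. By \eqref{eq:small} this support lies in $K_0$.

For (iii), apply Lemma \ref{lem:loc} to $U_q^*\rho U_q$. The support of $\sigma_\xi$ meets $K_0$ with probability at least $\rho(P_q)$. So it suffices to prove $\cD(U_q\sigma U_q^*)\ge c|q|^2L^{d-2}$ for a sharp $\sigma$ whose support contains some $\omega\in K_0$. By \eqref{eq:GD} it suffices to prove
\begin{equation}\label{eq:goal}
\|\nabla\phi\|^2\ge c|q|^2L^{d-2},\qquad \phi=e^{iu_q}\psi,\qquad \psi(x)=\sigma(X_x+iY_x).
\end{equation}
We may assume $\|\nabla\phi\|^2\le|q|^2L^{d-2}$. Then $\|\nabla\psi\|^2\le C|q|^2L^{d-2}$, because $|\psi|\le1$. By \eqref{eq:stag}, the averages of $\psi$ over $B_z$, over its even sites and over its odd sites differ by at most $C|q|M^{d/2}/L=o(1)$. Also, $e^{iu_q}$ varies by $o(1)$ on a block. Hence the average $w_z$ of $\phi$ over $B_z$ satisfies
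\[
w_z=e^{iu_q(x_z)}v_z(\omega)+o(1),\qquad\text{uniformly in }z.
\]
In $\omega$, at most $C\cE_*=o(M^{d-1})$ lines contain a site with $|v_z|<1/20$ or an edge with $|\eta|>1$. So at least half of the lines in direction $j$ contain neither and have index zero. On such a line $|w_z|\ge1/40$, and $\arg w_z$ equals $\arg v_z+u_q(x_z)+o(1)$ modulo $2\pi$. Thus the increments of $\arg w$, taken in $(-\pi,\pi]$, add up to $2\pi q_j$. By Cauchy--Schwarz, the line contributes at least $cq_j^2/M$ to $\sum_{z\sim z'}|w_z-w_{z'}|^2$. This sum is therefore at least $c|q|^2M^{d-2}$, and \eqref{eq:avg} gives \eqref{eq:goal}.
\end{proof}

Both lemmas are proved by performing a gentle measurement, and we first recall its standard properties. Let $(|\omega\rangle)$ be any orthonormal basis, and let $p(\xi|\omega)$ be a probability density in $\xi$ with respect to counting or Lebesgue measure. Given a state $\rho$, draw $\omega$ with probability $\rho_{\omega\omega}=\langle\omega|\rho|\omega\rangle$ and then draw $\xi$ from $p(\cdot|\omega)$. Put
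\[
N_\xi=\sum_\omega\sqrt{p(\xi|\omega)}\,|\omega\rangle\langle\omega|,\qquad
\sigma_\xi=\frac{N_\xi\rho N_\xi}{\rho(N_\xi^2)} .
\]
The diagonal of $\sigma_\xi$ is the conditional law of $\omega$ given $\xi$. Moreover,
\begin{gather}
\E(\sigma_\xi)_{\omega\omega'}=b(\omega,\omega')\rho_{\omega\omega'},\qquad
b(\omega,\omega')=\int\sqrt{p(\xi|\omega)p(\xi|\omega')}\,d\xi,\label{eq:dephase}\\
\E\,S(\sigma_\xi)\ge S(\rho)-I(\omega;\xi),\label{eq:info}
\end{gather}
where $I$ is the classical mutual information. The identity \eqref{eq:dephase} is immediate. For \eqref{eq:info}, note that $\sigma_\xi$ has the same spectrum as $\tilde\sigma_\xi=\sqrt\rho N_\xi^2\sqrt\rho/\rho(N_\xi^2)$, and that $\E\tilde\sigma_\xi=\rho$. So $S(\rho)-\E S(\sigma_\xi)$ equals the mean relative entropy $\E\,S(\tilde\sigma_\xi\|\rho)$. The channel $\omega\mapsto\sqrt\rho\,|\omega\rangle\langle\omega|\sqrt\rho/\rho_{\omega\omega}$ maps the conditional law of $\omega$ to $\tilde\sigma_\xi$ and its unconditional law to $\rho$. Since relative entropy decreases under channels \cite{Lin}, \eqref{eq:info} follows.

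We also use a consequence of the Schur test. Let $G=\sum_eG_e$ be a sum of two-site terms, and let $|\theta(\omega,\omega')|\le\theta_0$ for adjacent configurations. Each $G_e$ has at most four nonzero entries in each row and column, so
\begin{equation}\label{eq:schur}
\big\|\big(\theta(\omega,\omega')G_{\omega\omega'}\big)_{\omega,\omega'}\big\|\le4\theta_0\sum_e\|G_e\| .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:loc}]
This is a form of IMS localization. Let $y_i(\omega)\in[-1,1]$, $1\le i\le2M^d$, be the real and imaginary parts of the $v_z$. The function $\zeta(t)=\cos(\pi\ell t/2)\mathbf 1\{|t|<1/\ell\}$ satisfies $\sum_{r\in\ell^{-1}\Z}\zeta(t-r)^2=1$. We measure in the basis of configurations with
\[
p(\xi|\omega)=\prod_i\zeta(y_i(\omega)-\xi_i)^2,\qquad \xi_i\in\ell^{-1}\Z\cap[-1,1].
\]
The states $\sigma_\xi$ are sharp, and their mean has the same diagonal as $\rho$. By counting the outcomes, $I(\omega;\xi)\le2M^d\log(2\ell+1)$. For adjacent configurations,
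\[
0\le1-b(\omega,\omega')\le\frac12\sum_i\sum_{r\in\ell^{-1}\Z}\big(\zeta(y_i(\omega)-r)-\zeta(y_i(\omega')-r)\big)^2\le C\ell^{2-2d}.
\]
By \eqref{eq:dephase} and \eqref{eq:schur}, the mean value of $U_q^*HU_q$ changes by at most $CL^d\ell^{2-2d}\le CM^d$. Now use \eqref{eq:info} and $T\le1$.
\end{proof}

The proof of Lemma \ref{lem:order} follows the pattern of \cite{DLS,KLS}, where an infrared bound is combined with sum rules. The infrared bound in those works concerns equilibrium states. We obtain one for every state by applying \eqref{eq:GD} after a weak measurement.

\begin{proof}[Proof of Lemma \ref{lem:order}]
Let $\cZ$ be the set in the statement and let $B=\bigcup_{z\in\cZ}B_z$. Put
\[
\delta=\frac1{100(4d+2)},\qquad s=\frac{\delta^2}{\ell^2}.
\]

\emph{Step 1: the measurement.} We use the joint eigenbasis of all the $X_x$, with eigenvalues $\omega_x$. For $x\in B$ we observe $\xi_x=\sqrt s\,\omega_x+\mathsf g_x$, where the $\mathsf g_x$ are independent standard Gaussians. The mutual information is at most the mean relative entropy of $p(\cdot|\omega)$ with respect to the standard Gaussian law, which is $s|B|/2$.

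The overlap in \eqref{eq:dephase} is $b=\exp(-\frac s8\sum_{x\in B}(\omega_x-\omega_x')^2)$. In this basis $X_xX_y$ is diagonal, while $Y_xY_y$ flips both $\omega_x$ and $\omega_y$. So the mean energy changes by
\[
\sum_{x\sim y}\big(1-e^{-s|\{x,y\}\cap B|/2}\big)\sigma(Y_xY_y)
\le\sum_{z\in\cZ}\Big(s\sum_{x\sim y\text{ in }B_z}\sigma(Y_xY_y)+o(s\ell^d)\Big).
\]
Let $\mu^X(x)=\sigma_\xi(X_x)=\E[\omega_x|\xi]$. By \eqref{eq:GD}, $\cD(\sigma_\xi)\ge\frac12\sum_{z\in\cZ}\|\nabla\mu^X\|_{B_z}^2$. We repeat the whole construction with $X$ and $Y$ exchanged, which gives a field $\mu^Y$. Define
\[
\Theta_z=\frac{\E\|\nabla\mu^X\|_{B_z}^2+\E\|\nabla\mu^Y\|_{B_z}^2}{4ds\ell^d},\qquad
r_z=\frac1{2d\ell^d}\sum_{x\sim y\text{ in }B_z}\sigma(X_xX_y+Y_xY_y).
\]
Averaging the two estimates, and using \eqref{eq:info} and $T/2d\le1/6$, we get
\[
\cD(\sigma)\ge ds\ell^d\sum_{z\in\cZ}\Big(\Theta_z-r_z-\frac16-o(1)\Big).
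\]
Since $s\ell^d=\delta^2\ell^{d-2}$, it remains to prove that
\begin{equation}\label{eq:fifth}
\Theta_z\ge r_z+1/5\qquad\text{for }z\in\cZ .
\end{equation}
We fix $z\in\cZ$ and drop the index. As $r\le1$, we may assume $\Theta\le2$.

\emph{Step 2: the infrared bound.} Let $\varphi\in\R^{B_z}$ be a unit vector and let $g^X=\sigma(\langle\varphi,X\rangle^2)$. Then
\[
\E\langle\varphi,\mu^X\rangle\langle\varphi,\xi\rangle=\sqrt s\,g^X,\qquad \E\langle\varphi,\xi\rangle^2=1+sg^X .
\]
By Cauchy--Schwarz, $\E\langle\varphi,\mu^X\rangle^2\ge s(g^X)^2/(1+sg^X)$. The same holds for $Y$. Put $g(\varphi)=\frac12(g^X+g^Y)\le\ell^d$. By convexity of $g\mapsto g^2/(1+sg)$,
\begin{equation}\label{eq:mode}
\frac12\big(\E\langle\varphi,\mu^X\rangle^2+\E\langle\varphi,\mu^Y\rangle^2\big)\ge\frac{s\,g(\varphi)^2}{1+s\,g(\varphi)} .
\end{equation}
The Laplacian of the graph $B_z$ has orthonormal eigenvectors $\varphi_k$, $k\in\{0,\dots,\ell-1\}^d$, with eigenvalues $2d\ep_k$, where
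\[
\ep_k=1-\frac1d\sum_j\cos\frac{\pi k_j}\ell,\qquad \ep_k\ge\frac2{d\ell^2}\quad\text{for }k\ne0 .
\]
Write $g_k=g(\varphi_k)$. From \eqref{eq:mode} and $X_x^2=Y_x^2=1$ we obtain
\begin{equation}\label{eq:sums}
\frac1{\ell^d}\sum_k\frac{\ep_kg_k^2}{1+sg_k}\le\Theta,\qquad
\frac1{\ell^d}\sum_kg_k=1,\qquad
\frac1{\ell^d}\sum_k\ep_kg_k=1-\frac1\ell-r .
\end{equation}

\emph{Step 3: the constant mode.} Let $\chi(x)=\ell^{-d/2}(-1)^{x_1+\dots+x_d}$. By \eqref{eq:stag} and \eqref{eq:mode},
\[
g(\chi)^2\le2d\ell^d\,\Theta\,(1+s\ell^d),
\]
so $g(\chi)=o(\ell^d)$. We have $\operatorname{Re}v_z=\ell^{-d/2}\langle\varphi_0+\chi,X\rangle$ and $\operatorname{Im}v_z=\ell^{-d/2}\langle\varphi_0-\chi,Y\rangle$. Hence the triangle inequality gives
\[
2g_0/\ell^d\le\sigma(|v_z|^2)+o(1)\le1/50+o(1).
\]

\emph{Step 4: the other modes.} If $sg_k>\delta$, then $g_k/(1+sg_k)\ge\delta/2s$. By the first bound in \eqref{eq:sums},
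\[
\frac1{\ell^d}\sum_{k\ne0:\ sg_k>\delta}g_k\le\frac{d\ell^2}2\cdot\frac{2s}\delta\,\Theta\le2d\delta .
\]
Put $g_k'=g_k\mathbf 1\{sg_k\le\delta\}$. With sums over $k\neq0$, \eqref{eq:sums} gives
\[
\frac1{\ell^d}\sum\ep_kg_k'^2\le\Theta+2\delta,\qquad
\frac1{\ell^d}\sum g_k'\ge1-\frac{g_0}{\ell^d}-2d\delta,\qquad
\frac1{\ell^d}\sum\ep_kg_k'\le1-r .
\]
Also $\ell^{-d}\sum\ep_k\le1$. Since $d\ge3$, dominated convergence shows that
\[
\frac1{\ell^d}\sum_{k\ne0}\frac1{\ep_k}\to W_d=\frac1{\pi^d}\int_{[0,\pi]^d}\frac{dp}{1-\frac1d\sum_j\cos p_j}.
\]
Watson's integral is $W_3=1.516\ldots$ \cite{Watson}. The mean of $d$ cosines is the average of the means over all triples, so $W_d\le W_3$ by Jensen's inequality. Finally we sum over $k\neq0$ the inequality
\[
0\le\ep_k\Big(g_k'-\frac1{\ep_k}+\frac12\Big)^2=\ep_kg_k'^2+\ep_kg_k'-2g_k'+\frac1{\ep_k}+\frac{\ep_k}4-1 .
\]
The result is
\[
\Theta-r\ge\frac74-W_3-\frac{2g_0}{\ell^d}-(4d+2)\delta-o(1)\ge0.233-0.02-0.01-o(1).
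\]
This proves \eqref{eq:fifth}.
\end{proof}

Proposition \ref{prop:free} controls expectations, and we need exponentially small probabilities. The Golden--Thompson inequality goes in the wrong direction for this purpose. The following converse plays the role that the Falk--Bruch inequality has in \cite{DLS}. It is proved by exponential conjugation, as in Agmon and Combes--Thomas estimates.

\begin{lemma}\label{lem:GT}
Let $G$ and $A$ be Hermitian matrices, let $\gamma$ be the Gibbs state of $G$, and let $0<\tau\le\beta$. Put
\[
R=\sup_{0\le s\le\tau}\Big\|\tfrac12\big(e^{sA}Ge^{-sA}+e^{-sA}Ge^{sA}\big)-G\Big\| .
\]
Then $\log\gamma(e^{\tau A})\le\tau\big(F(G)-F(G-A)+R\big)$.
\end{lemma}

\begin{proof}
Let $h=\tau/n$ and $D_k=e^{(k+1)hA}e^{-hG}e^{-khA}$, so that $e^{\tau A}e^{-\tau G}=D_{n-1}\cdots D_0$. As $n\to\infty$ with the matrices fixed, we have, uniformly in $k$,
\[
D_k=1+h\big(A-e^{khA}Ge^{-khA}\big)+O(h^2).
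\]
Thus $D_k^*D_k=\exp\big(2h(A-G-R_k)+O(h^2)\big)$, with $R_k$ Hermitian and $\|R_k\|\le R$. In the Schatten norm of exponent $p=\beta/h$,
\[
\|D_k\|_p^p=\Tr(D_k^*D_k)^{p/2}\le\exp\big(-\beta F(G-A)+\beta R+O(h)\big).
\]
Apply H\"older's inequality to $\Tr\big(D_{n-1}\cdots D_0\,e^{-(\beta-\tau)G}\big)$, with exponent $p$ for each $D_k$ and exponent $\beta/(\beta-\tau)$ for the last factor. Letting $n\to\infty$,
\[
\Tr\big(e^{\tau A}e^{-\beta G}\big)\le\exp\big(-\tau F(G-A)+\tau R-(\beta-\tau)F(G)\big).
\]
Now divide by $\Tr e^{-\beta G}=e^{-\beta F(G)}$.
\end{proof}

We can now prove the theorems. As in \cite{DFG}, the argument compares two quantities:
\begin{enumerate}
\item the sector $q$ contains a twisted state with $\cD\le C(1+|q|^2)L^{d-2}$;
\item every state on the boundary of the sector has $\cD\ge cL^{d-2}\log L$.
\end{enumerate}
Lemma \ref{lem:GT} converts the gap between them into an exponentially small weight of $\rho_q$ on the boundary, and only that weight can make $\rho_q$ move. The current is then found by comparing neighboring sectors.

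\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Let $P$ be either $P_0$ or the identity; the second choice is needed for Theorem \ref{thm:stab}. Let $G$ be the operator $PU_q^*H_VU_qP$ on the range of $P$, and let $\gamma$ be its Gibbs state. We claim that
\begin{equation}\label{eq:tail}
\gamma(\Pi)\le\exp\big(-c\,\tau L^{d-2}\log L\big).
\end{equation}
Use the state $\sigma_0$ of Proposition \ref{prop:free}(ii) as a competitor in \eqref{eq:var}. By \eqref{eq:twist2} and $\|V\|\le L^{d-2}$,
\begin{equation}\label{eq:upper}
F(G)\le F(H)+C(1+|q|^2)L^{d-2}.
\end{equation}
Next, apply \eqref{eq:twist2} with $-q$ to the state $U_q\sigma U_q^*$, and combine it with Proposition \ref{prop:free}(i). We find a constant $a=a(d)>0$ such that $A=a\ell^{d-2}\cE$ satisfies
\[
\sigma(A)\le\cD(U_q\sigma U_q^*)+C(1+|q|^2)L^{d-2}\qquad\text{for every state }\sigma .
\]
The operator $A$ commutes with $P$, so \eqref{eq:var} gives
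\[
F(G-A)\ge F(H)-C(1+|q|^2)L^{d-2}.
\]
The matrix in the definition of $R$ has entries $G_{\omega\omega'}\big(\cosh(s(A(\omega)-A(\omega')))-1\big)$. By \eqref{eq:lip}, $|A(\omega)-A(\omega')|\le C\ell^{-2}$ for adjacent configurations. Since $\tau\le\sqrt L$, \eqref{eq:schur} gives
\[
R\le CL^d\tau^2\ell^{-4}\le CL^{d-3}M^4\le CL^{d-2}.
\]
By Lemma \ref{lem:GT}, $\log\gamma(e^{\tau A})\le C\tau(1+|q|^2)L^{d-2}$. On the range of $\Pi$ we have $A\ge a\ell^{d-2}\cE_*/2\ge cL^{d-2}\log L$. Markov's inequality now gives \eqref{eq:tail}.

Take $P=P_0$, so that $\rho_q=U_q\gamma U_q^*$. The bound on $\cD(\rho_q)$ follows from \eqref{eq:upper}. The state $\rho_q$ lives on the range of $P_q$ and commutes with $P_qH_VP_q$. Hence
\[
[H_V,\rho_q]=(1-P_q)H_VP_q\rho_q-\rho_qP_qH_V(1-P_q).
\]
By Cauchy--Schwarz, $\|\Pi_q\rho_q\|_1\le\rho_q(\Pi_q)^{1/2}=\gamma(\Pi)^{1/2}$. Together with \eqref{eq:bdry}, this yields
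\[
\|\rho_q^t-\rho_q\|_1\le|t|\,\|[H_V,\rho_q]\|_1\le2|t|\,\|H_V\|\,\gamma(\Pi)^{1/2}.
\]
Since $\|H_V\|\le CL^d$ and $\tau\ge1$, part (a) follows from \eqref{eq:tail}.

(b) Define
\[
f_q=L^{2-d}\big(\rho_q(H_V)-TS(\rho_q)-F(H)\big).
\]
By \eqref{eq:upper} we have $f_0\le C$. By Proposition \ref{prop:free}(iii) we have $f_q\ge c|q|^2-2$ for each fixed $q$. Let $q_*=C_1(1+|\lambda|)$, and let $q$ minimize $f_q-2\pi\lambda\cdot q$ over the finite set $|q|\le q_*$. If $C_1=C_1(d)$ is large enough, comparison with $q=0$ shows that $|q|\le q_*-1$. Therefore
\[
f_{q\pm e_j}\ge f_q\pm2\pi\lambda_j .
\]
On the other hand, $U_{\pm e_j}\rho_qU_{\pm e_j}^*$ is a competitor in the sector $q\pm e_j$, as in the proof of Bloch's theorem. By \eqref{eq:twist} and $\|V\|\le L^{d-2}$,
\[
f_{q\pm e_j}\le f_q\pm L\sin(2\pi/L)\,\rho_q(\cJ_j)+4\pi^2+2 .
\]
It follows that $|L\sin(2\pi/L)\rho_q(\cJ_j)-2\pi\lambda_j|\le4\pi^2+2$. Since $L\sin(2\pi/L)\to2\pi$ and $(4\pi^2+2)/2\pi<7$, part (b) follows.

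All the estimates are uniform in $T\in(0,1]$. The case $T=0$ follows by letting $T\downarrow0$ at fixed $L$, in (b) along a sequence on which $q$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
We use the quantum substate theorem of Jain, Radhakrishnan and Sen; see \cite{JN}. For each $\epsilon>0$ it gives a constant $C_\epsilon$, independent of the dimension, with the following property. For any states $\rho,\nu$ with $S(\rho\|\nu)<\infty$ there is a state $\tilde\rho$ such that
\[
\|\rho-\tilde\rho\|_1\le\epsilon,\qquad \tilde\rho\le\exp\big(C_\epsilon(1+S(\rho\|\nu))\big)\,\nu .
\]
Let $\nu$ be the Gibbs state of $H_V$. Then
\[
S(\rho\|\nu)\le\beta\big(\cD(\rho)+2L^{d-2}\big)=o(L^{d-2}\log L).
\]
Since $\nu$ is stationary, the operator inequality for $\tilde\rho$ also holds for $\tilde\rho^{\,t}$. By \eqref{eq:tail} with $P=1$, we have $\nu(\Pi_q)\le\exp(-cL^{d-2}\log L)$. So for fixed $\epsilon$ and large $L$, the same bound with $c/2$ holds for $\tilde\rho^{\,t}(\Pi_q)$ at all times. By \eqref{eq:bdry},
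\[
\Big|\frac d{dt}\tilde\rho^{\,t}(P_q)\Big|=\big|\tilde\rho^{\,t}([H_V,P_q])\big|\le2\|H_V\|\,\tilde\rho^{\,t}(\Pi_q)^{1/2}.
\]
Hence $\tilde\rho^{\,t}(P_q)$ changes by $o(1)$ for $|t|\le\exp(\frac c8L^{d-2}\log L)$. As $\|\rho^t-\tilde\rho^{\,t}\|_1\le\epsilon$ and $\epsilon$ is arbitrary, the first statement follows.

Finally, $\cD(\rho_{\rm eq})=0$, so $\cD(U_q\rho_{\rm eq}U_q^*)\le8\pi^2|q|^2L^{d-2}$ by \eqref{eq:twist2}. Proposition \ref{prop:free}(i), Markov's inequality and \eqref{eq:small} give $(U_q\rho_{\rm eq}U_q^*)(P_q)=\rho_{\rm eq}(P_0)\to1$. For $q\ne0$, Proposition \ref{prop:free}(iii) and \eqref{eq:scales} give $\rho_{\rm eq}(P_q)\to0$.
\end{proof}

\section{Discussion}\label{sec:disc}

We end with some comments on the hypotheses and on questions that we do not settle.

\subsection{Other models.}
Besides the two-site form of the interaction, the proof uses Gaussian domination, the twist identity \eqref{eq:twist}, and the computation in Lemma \ref{lem:order}. We expect it to extend to higher spins and to the optical lattice model of \cite{ALSSY} with a weak periodic potential. Away from half filling, Gaussian domination is not available, and our method does not apply.

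\subsection{Bounds on the winding number and the temperature.}
The comparison between the twisted state and the boundary needs $|q|^2$ to be small compared with $\log L$. The flows we construct therefore have a few quanta of circulation, and their velocity tends to zero as $L\to\infty$. We prove nothing about flows with a fixed positive velocity, which are expected to decay by nucleating vortex rings of bounded size \cite{LF}. We also give no upper bound on the lifetime. The restriction $T\le1$ comes from the constants in Lemma \ref{lem:order}, and we expect the theorems to hold in the whole condensed phase.

\subsection{The role of the perturbation.}
Since $V$ is arbitrary within its class, persistence is not caused by translation invariance or by an exact conservation law. Some restriction on its size is necessary. A perturbation of size $2L^{d-1}$ can remove all the hopping terms across a cross-section $\{x_1=\text{const}\}$. Then $J_1$ equals $i[H_V,\sum_xx_1n_x]$, with $x_1$ counted from the cut, up to an operator of norm at most $2L^{d-1}$. So any state that is stationary to the accuracy of Theorem \ref{thm:main}(a) has $|\rho(\cJ_1)|\le2+o(1)$.

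\subsection{Dimension two.}
Lemma \ref{lem:index} has an obvious two-dimensional version, but Lemma \ref{lem:order} uses $W_d<\infty$. At positive temperature this obstruction is real, because there is no condensation for $d=2$. At $T=0$ there is condensation \cite{KLS}. A measurement whose strength depends on the wave vector might extend Theorem \ref{thm:main} to that case.

\end{document}
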